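\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{Berry phase for a lattice of fractional spins:\\
exact form and uniqueness of the value $S+1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Berry phase which conduction electrons induce for core
spins in the double exchange model with infinite Hund's coupling.
Abanov and Abanov found that on two sites it is the Berry phase of two
spins $S+1/4$, completed by a topological term. We determine all
lattices and fillings to which this result extends. On any balanced
bipartite lattice at half filling we obtain the phase of the fermionic
determinant exactly, at any temperature and for spins moving at a
finite rate, up to a sharp threshold. It is the Berry phase of $N$
spins $S+1/4$ plus $\pi$ times the winding number of the determinant of
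the hopping between sublattices. We also classify the Wess-Zumino terms
allowed on the corresponding target space. We then prove the converse.
For any other connected lattice, on-site potential or partial filling,
there is no open set of gapped configurations on which the core spins
have the Berry curvature of independent spins. Thus $S+1/4$ is the only
fractional spin that the model produces in this exact sense.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the double exchange model \cite{Zener,AH} mobile electrons are
coupled to localized core spins $\vec S_j$ of magnitude $S$,
\begin{equation}
  H_{DE}=\sum_{ij}h_{ij}c_i^\dagger c_j-J_H\sum_j\vec s_j\cdot\vec S_j .
  \label{eq:de}
\end{equation}
Here $\vec s_j$ is the electron spin at site $j$. The lattice may be
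any connected graph with $N\ge2$ sites. The matrix $h$ is Hermitian,
its off-diagonal elements are nonzero exactly on the bonds, and
$h_{jj}=V_j$ are on-site potentials. We allow complex and disordered
hopping amplitudes. The number of electrons is $M$, with $0<M<N$, and
we take $J_H\to\infty$.

Each electron then adds $1/2$ to the core spin on which it sits. For
large $S$ the electrons are fast, and at filling $x=M/N$ one expects a
theory of spins $S+x/2$. Taken literally this theory is inconsistent,
because the Berry phase \cite{Berry} of a spin is defined modulo $2\pi$
only when twice the spin is an integer. Abanov and Abanov \cite{AA}
resolved the difficulty for $N=2$, $M=1$. In terms of spinors $z_j$,
with $\vec n_j=z_j^\dagger\vec\sigma z_j$ the direction of a core spin,
they obtained the Berry phase term
\begin{equation}
  W^B=\int_0^\beta\! d\tau\Big[\sum_j\Big(2S+\frac12\Big)
  z_j^\dagger\dot z_j+\frac i2\dot a\Big],
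  \label{eq:AA}
\end{equation}
where $a=-\arg z_1^\dagger z_2$. The last term restores consistency.
Their derivation is an adiabatic expansion. They expected the extension
to many spins to be straightforward, apart from a dependence of the
site occupations on the spin configuration, but did not carry it out.

Later work supplies general tools. Braverman \cite{Braverman} proved
that the phase of an imaginary time determinant tends to the Berry
phase in the adiabatic limit. The effect of the electronic Berry
curvature on the motion of spins was studied in
Refs.~\cite{NK,SP,MP}. For half-filled bipartite lattices it is known
that the density is uniform \cite{CR,LLM} and that the adiabatic Berry
phase is $\pi$ times a winding number \cite{RH}. Xu {\it et al.}\
\cite{Xu} showed that on such lattices the fermionic determinant in a
time dependent gauge field is real, although it can be negative. To our
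knowledge, neither the sign of this determinant for moving core spins
nor the set of models in which fractional spins occur has been
determined.

We settle these two questions as follows. First, on every balanced
bipartite lattice at half filling, Eq.~(\ref{eq:AA}) holds with
$a=-\arg\det T$, where $T$ is the projected hopping matrix between the
sublattices. It is the {\it exact} imaginary part of the effective
action, at any $\beta$, as long as the spins move more slowly than an
explicit threshold. Second, and this is the main result, no other
lattice, potential or filling gives the Berry phase of independent
spins, whatever magnitudes one assigns to them. In particular the
picture of spins $S+x/2$ is never exact for $x\ne1/2$.

Section \ref{sec:model} fixes the notation. The determinant for a
bipartite lattice is calculated in section \ref{sec:det}, and section
\ref{sec:berry} treats the consistency and topology of the result. The
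converse is stated in section \ref{sec:other}. Its proof continues the
core spins from the sphere to the hyperbolic plane and occupies
Appendices \ref{app:complex} and \ref{app:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projected model and its Berry curvature}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At infinite $J_H$ one substitutes $c_j=z_j\psi_j$ with a spinless
fermion $\psi_j$. The Euclidean Lagrangian becomes \cite{AA}
\begin{equation}
  L=2S\sum_jz_j^\dagger\dot z_j+\psi^\dagger(\partial_\tau+\cA+H)\psi ,
\end{equation}
with the $N\times N$ matrices
\begin{equation}
  H_{ij}=h_{ij}\,z_i^\dagger z_j,\qquad
  \cA_{ij}=\delta_{ij}\,z_j^\dagger\dot z_j .
\end{equation}
The matrix $H$ is Hermitian and $\cA$ is anti-Hermitian. The normalized
spinors $z_j(\tau)$ are continuously differentiable and have period
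$\beta$.

Let $\cU$ be the matrix which takes $\psi(0)$ to $\psi(\beta)$ for
solutions of
\begin{equation}
  \dot\psi=-(\cA+H)\psi .
  \label{eq:ode}
\end{equation}
The trace over all fermionic states is $\det(1+\cU)$. The trace over
states with exactly $M$ electrons is
\begin{equation}
  Z_M=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-iM\varphi}
  \det(1+e^{i\varphi}\cU).
  \label{eq:ZM}
\end{equation}
The effective action $W$ of the core spins is defined by
$e^{-W}=Z_M\exp(-2S\int\sum_jz_j^\dagger\dot z_j\,d\tau)$, or by the
same formula with $\det(1+\cU)$ in place of $Z_M$.

We call a static configuration {\it gapped} if the $M$-th and
$(M+1)$-th eigenvalues of $H$ differ. Let $u_1,\dots,u_M$ be an
orthonormal basis of occupied states and $P$ the projector on them. The
site occupations are $\rho_j=P_{jj}$. The Berry connection and
curvature of the electronic ground state are
\begin{equation}
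  {\cal B}=\sum_{k=1}^Mu_k^\dagger du_k+\sum_j\rho_j\,z_j^\dagger dz_j,
  \qquad F=-i\,d{\cal B}.
  \label{eq:conn}
\end{equation}
A single spin $1/2$ has curvature $F_j=-i\,dz_j^\dagger\wedge dz_j$,
which is half the area form of its sphere. The core spins therefore
have the Berry phase of independent spins $S+r_j/2$, up to terms which
are locally total derivatives, precisely when
\begin{equation}
  F=\sum_jr_jF_j
  \label{eq:indep}
\end{equation}
with constant $r_j$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double exchange model on a bipartite lattice}
\label{sec:det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next the lattice has two sublattices $A$ and
$B$ of $M=N/2$ sites each, and $V_j=0$. We put $e_j=1$ on $A$,
$e_j=-1$ on $B$, and $\eta={\rm diag}(e_j)$. Then $\eta H=-H\eta$ and
\begin{equation}
  H=\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix},\qquad
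  \det T=|\det T|\,e^{-ia}.
\end{equation}

\subsection{Fermionic determinant}

Instead of expanding in time derivatives we assume the matrix
inequality
\begin{equation}
  \nabla H\equiv\dot H+[\cA,H]<2H^2\quad\mbox{for all }\tau .
  \label{eq:cond}
\end{equation}
Conjugation by $\eta$ gives $-\nabla H<2H^2$ as well. Hence $H^2>0$,
and the phase $a(\tau)$ is well defined.

For a nonzero solution of (\ref{eq:ode}) the quantity
$q=\psi^\dagger H\psi$ satisfies
\begin{equation}
  \dot q=\psi^\dagger(\nabla H-2H^2)\psi<0 .
\end{equation}
(Monotone quadratic forms are a standard tool in the theory of
exponential dichotomies \cite{Coppel}.) It follows that $\cU$ has no
eigenvalue on the unit circle, since its eigenvector would give
$q(\beta)=q(0)$.

The form $\psi^\dagger\eta\psi$ is conserved by (\ref{eq:ode}), so
$\cU^\dagger\eta\,\cU=\eta$. The spectrum of $\cU$ thus consists of $M$
numbers $\Lambda_k$ with $|\Lambda_k|>1$ and of the numbers
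$1/\Lambda_k^*$. Therefore
\begin{equation}
  \det(1+e^{i\varphi}\cU)=e^{iM\varphi}\prod_k\Lambda_k
  \prod_k\Big|1+\frac{e^{-i\varphi}}{\Lambda_k}\Big|^2 .
  \label{eq:factor}
\end{equation}
The last product is positive. Both $\det(1+\cU)$ and $Z_M$ then have
the phase of $\prod_k\Lambda_k$.

To find this phase, consider the solutions which start in the
generalized eigenspaces of the $\Lambda_k$. Their values at time $\tau$
form an $M$-dimensional space, which is periodic in $\tau$. These
solutions vanish as $\tau\to-\infty$, so they have
$\psi^\dagger\eta\psi=0$ and $q<0$ at all times. The first property
says that $|\psi_A|=|\psi_B|$. The space is therefore given by
\begin{equation}
  \psi_B=-Q(\tau)\psi_A
\end{equation}
with a periodic {\it unitary} matrix $Q$. The second property says that
$TQ+(TQ)^\dagger>0$. Matrices with positive Hermitian part are
invertible and form a convex set. Hence $\det(TQ)$ does not wind around
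zero, and
\begin{equation}
  \int_0^\beta\tr Q^\dagger\dot Q\,d\tau=i\int_0^\beta\dot a\,d\tau .
  \label{eq:wind}
\end{equation}

The two components of (\ref{eq:ode}) now read
\begin{eqnarray}
  \dot\psi_A&=&(TQ-\cA_A)\psi_A, \label{eq:psiA}\\
  \dot Q&=&Q\cA_A-\cA_BQ+T^\dagger-QTQ . \label{eq:ric}
\end{eqnarray}
Multiplying (\ref{eq:ric}) by $Q^\dagger$ and taking the trace gives
\[
  2i\,{\rm Im}\tr TQ=\tr\cA_A-\tr\cA_B-\tr Q^\dagger\dot Q .
\]
Liouville's formula applied to (\ref{eq:psiA}) gives
$\prod_k\Lambda_k=\exp\int\tr(TQ-\cA_A)\,d\tau$. Inserting the last
identity and (\ref{eq:wind}) we find
\[
  \prod_k\Lambda_k=\exp\!\int_0^\beta\! d\tau\Big[{\rm Re}\tr TQ
  -\frac12\sum_jz_j^\dagger\dot z_j-\frac i2\dot a\Big].
\]
We have proved the following.

{\it For every trajectory obeying (\ref{eq:cond}) and every $\beta$,
the effective action in either ensemble is $W=W^B+W^{dyn}$, where
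$W^{dyn}$ is real and}
\begin{equation}
  W^B=\int_0^\beta\! d\tau\Big[\sum_{j=1}^N\Big(2S+\frac12\Big)
  z_j^\dagger\dot z_j-\frac i2\,\partial_\tau\arg\det T\Big].
  \label{eq:main}
\end{equation}
For two sites this is (\ref{eq:AA}). For static spins
$Q=T^\dagger(TT^\dagger)^{-1/2}$, and $-\tr TQ$ is the ground state
energy.

\subsection{Range of validity}

Condition (\ref{eq:cond}) follows from a bound on the velocities. Put
$Dz=\dot z-z(z^\dagger\dot z)$, so that $|Dz|=|\dot{\vec n}|/2$. Then
\[
  (\nabla H)_{ij}=h_{ij}\big[(Dz_i)^\dagger z_j+z_i^\dagger Dz_j\big],
\]
and $\|\nabla H\|\le\|h\|\max_j|\dot{\vec n}_j|$. It is thus enough
that
\begin{equation}
  \|h\|\,\max_j|\dot{\vec n}_j|<2\Delta^2
  \label{eq:vel}
\end{equation}
at each time, where $\Delta$ is the smallest singular value of $T$.

Neither $N$ nor $\beta$ appears in (\ref{eq:vel}). Suppose, for
instance, that each site has one strong bond of amplitude $t_1$, that
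the angles across these bonds are at most $\theta_0$, and that the
remaining hopping has norm $t_2<t_1\cos(\theta_0/2)$. Then
$\Delta\ge t_1\cos(\theta_0/2)-t_2$ for a lattice of any size and
dimension.

The constant $2$ in (\ref{eq:cond}) is optimal. Take two sites with
$h_{12}=-t$, $z_1=(1,0)^t$ and
$z_2=(\cos\frac\theta2,e^{i\omega\tau}\sin\frac\theta2)^t$, where
$\omega\beta=2\pi m$. Here $\cA$ and $H$ are constant and $\dot a=0$.
With $\Delta=t\cos\frac\theta2$ and $\Omega=\omega\sin^2\frac\theta2>0$
we have
\begin{equation}
  Z_1=2e^{-i\beta\Omega/2}
  \cosh\Big(\beta\sqrt{\Delta^2-\Omega^2/4}\Big).
\end{equation}
Condition (\ref{eq:cond}) reads $\Omega<2\Delta$. For any
$\Omega>2\Delta$ the last factor is $\cos2\pi m\nu$ with $0<\nu<1/2$.
It is negative for some $m$, and (\ref{eq:main}) then gives the wrong
sign.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Berry phase for $N$ fractional spins}
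\label{sec:berry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Consistency}

Let $z_j\to e^{i\alpha_j(\tau)}z_j$, where $\alpha_j$ increases by
$2\pi l_j$ over a period. Then $a\to a+\sum_je_j\alpha_j$, and
(\ref{eq:main}) changes by
\[
  2\pi i\Big[(2S+1)\sum_{j\in A}l_j+2S\sum_{j\in B}l_j\Big].
\]
The weight $e^{-W^B}$ is invariant. Each of the $N$ fractional terms
has a sign ambiguity, and one winding number removes all of them.

\subsection{Topology of the target space}

The gapped configurations form the space
\[
  G=\{\det T\ne0\}\subset(S^2)^N ,
\]
which we assume to be nonempty. For two sites it is obtained by
excluding antiparallel spins, and $G\simeq S^2$ \cite{AA}. In general
neighboring spins may be antiparallel in $G$.

Use $z_j^*$ on $A$ and $z_j$ on $B$ as homogeneous coordinates of the
spheres. Then $\det T$ is a polynomial which is linear in each spinor.
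In its decomposition into irreducible factors,
$\det T=D_1\cdots D_c$, each spinor enters exactly one factor. The
sites are thereby divided into clusters $C_1,\dots,C_c$, and $G$ is the
product of the spaces $G_\gamma=\{D_\gamma\ne0\}$.

Choose one site of $C_\gamma$ and write
$D_\gamma=p_1\zeta_1+p_2\zeta_2$, where $\zeta_{1,2}$ are its
homogeneous coordinates. The polynomials $p_{1,2}$ depend on the other
spins of the cluster and have no common factor. Their common zeros
therefore have real codimension at least four. Away from these zeros
the chosen spin may point anywhere except in one direction.

So $G_\gamma$ is a bundle with contractible fiber over a product of
$|C_\gamma|-1$ spheres from which a set of codimension at least four
has been removed. Such a removal changes neither $\pi_1$ nor $\pi_2$.
We conclude that
\begin{equation}
  \pi_1(G)=0,\qquad H_2(G;\mathbb Z)=\mathbb Z^{N-c}.
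  \label{eq:H2}
\end{equation}
There are $N-c$ independent Wess-Zumino terms on $G$.

To list the consistent actions, let $a_\gamma=-\arg D_\gamma$. The form
$\sum_{j\in C_\gamma}e_jz_j^\dagger dz_j-i\,da_\gamma$ is gauge
invariant, so $\sum_{j\in C_\gamma}e_jF_j$ is exact on $G$. If a closed
surface in $G$ covers the $j$-th sphere $d_j$ times, then
\[
  \sum_{j\in C_\gamma}e_jd_j=0\quad\mbox{for each }\gamma .
\]
By the bundle description, the degrees at all sites except the chosen
ones are arbitrary. Every integer solution of these constraints
therefore occurs.

The curvature $\sum_jR_jF_j$, with constant $R_j$, defines a
single-valued weight if and only if $\sum_jR_jd_j$ is an integer for
all such $d$. This means that $e_jR_j$ is constant modulo $1$ on each
cluster. Equivalently, there are real numbers $\xi_\gamma$ with
\begin{equation}
  R_j+e_j\xi_\gamma\in\mathbb Z\quad\mbox{for all }j\in C_\gamma .
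  \label{eq:quant}
\end{equation}
Since $G$ is simply connected, the weight is then unique. It is
$e^{-W^{top}}$ with
\begin{equation}
  W^{top}=\int_0^\beta\! d\tau\Big[\sum_jR_jz_j^\dagger\dot z_j
  +i\sum_\gamma\xi_\gamma\dot a_\gamma\Big].
\end{equation}
Indeed this weight is gauge invariant by (\ref{eq:quant}), and Stokes'
theorem identifies its phase with the flux through a disk in $G$. The
electrons realize $R_j=2S+1/2$ and $\xi_\gamma=1/2$. Thus the winding
term in (\ref{eq:main}) is the only consistent completion of the
fractional terms.

For an open chain $T$ is triangular and $c=N/2$. More generally,
suppose that the block $\hat h$ of $h$ between $A$ and $B$ is
invertible, and put $z_j\propto(1,\zeta_j)^t$. Then $\ln\det T$
contains the terms $\hat h_{ij}(\hat h^{-1})_{ji}\zeta_i^*\zeta_j$, so
two sites with $\hat h_{ij}(\hat h^{-1})_{ji}\ne0$ belong to the same
cluster. On a ring with $\det\hat h\ne0$ this holds for every bond, and
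there are $N-1$ Wess-Zumino terms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other lattices and fillings}
\label{sec:other}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to an arbitrary connected lattice, arbitrary $h$, and
$0<M<N$. One might hope that a special choice of hopping amplitudes and
potentials produces, say, spins $S+1/6$ at filling $1/3$, at least near
the ferromagnetic state. This never happens.

{\it Let ${\cal O}$ be any nonempty open set of gapped configurations.
The following statements are equivalent.}
\begin{enumerate}
\item[(a)] {\it On ${\cal O}$ the Berry curvature has the form
(\ref{eq:indep}) with constant $r_j$.}
\item[(b)] {\it On ${\cal O}$ all occupations $\rho_j$ are constant.}
\item[(c)] {\it On ${\cal O}$ one has
$\sum_j\rho_j\vec n_j=\sum_jr_j\vec n_j$ with constant $r_j$.}
\item[(d)] {\it The lattice is bipartite with sublattices of equal
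size, all $V_j$ are equal, and $M=N/2$.}
\end{enumerate}
{\it When they hold, $r_j=\rho_j=1/2$ for all $j$.}

Assume (d) and shift the energy so that $V_j=0$. The gap makes $T$
invertible. The columns of $\frac1{\sqrt2}\binom{1}{-Q}$, with
$Q=T^\dagger(TT^\dagger)^{-1/2}$, are an orthonormal basis of occupied
states. This gives $\rho_j=1/2$, which is the theorem of Coulson and
Rushbrooke \cite{CR}. By (\ref{eq:conn}) it also gives
${\cal B}=\frac12\sum_jz_j^\dagger dz_j+\frac i2da$. So (d) implies (a)
and (b). Clearly (b) implies (c).

To see that (a) implies (c), let $\Phi$ be the many-electron ground
state. For tangent vectors $v,v'$ we have
$F(v,v')=2\,{\rm Im}\langle\partial_v\Phi|\partial_{v'}\Phi\rangle$.
Let $v$ generate a common rotation of all core spins about an axis
$\vec\nu$. Then $\partial_v\Phi=-i(\vec\nu\cdot\vec s_{tot}+b)\Phi$
with real $b$, and
\[
  F(v,v')=\partial_{v'}\langle\vec\nu\cdot\vec s_{tot}\rangle
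  =\frac12\,\partial_{v'}\sum_j\rho_j\,\vec\nu\cdot\vec n_j .
\]
In the same way $F_j(v,v')=\frac12\partial_{v'}(\vec\nu\cdot\vec n_j)$.
Under (a) the vector $\sum_j(\rho_j-r_j)\vec n_j$ is therefore locally
constant. It also rotates together with the configuration, so it
vanishes.

The remaining implication, from (c) to (d), is proved in Appendix
\ref{app:proof}. The idea is to continue the spins to complex values at
which $H$ is still Hermitian but a spin can go to infinity. Exactly two
levels then escape to $\pm\infty$, each with weight $1/2$ on that spin.
This is the origin of the value $1/2$. Going once around infinity
exchanges the two levels, and the resulting identities exclude odd
cycles.

The result has a direct dynamical meaning. Suppose that on an open set
$F$ has no components connecting different sites, so that
$F=\sum_jf_jF_j$. Since $dF=0$, locally $f_j$ depends only on
$\vec n_j$. By rotational invariance it is locally constant, and (a)
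holds on a smaller open set. Hence, {\it in every model outside the
class (d), the Berry curvature couples different sites on a dense open
subset of the gapped configurations.} The geometric torque \cite{SP,MP}
on one spin then depends on the velocities of others, and it cannot be
absorbed into the magnitudes of the spins.

Linear spin wave theory does not see this effect. Near a gapped
ferromagnetic state put $z_j=(\sqrt{1-|\zeta_j|^2},\zeta_j)^t$. Then
$H=h+O(\zeta^2)$, and (\ref{eq:conn}) gives
$F=\sum_j\rho_j(0)F_j+O(\zeta^2)$. The coupling between sites enters
the action at fourth or higher order in $\zeta$.

The simplest example is a uniform chain of three sites with one
electron. There $\rho_2=1/2$, but
\[
  \rho_1=\frac12-\rho_3=\frac{\cos^2(\theta_{12}/2)}
  {2[\cos^2(\theta_{12}/2)+\cos^2(\theta_{23}/2)]},
\]
where $\theta_{ij}$ is the angle between $\vec n_i$ and $\vec n_j$.

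%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two-site Berry phase of Ref.~\cite{AA} extends to exactly one class
of double exchange models, the half-filled balanced bipartite lattices
with uniform potential. In this class every site carries spin $S+1/4$,
and the winding number of $\det T$ makes the theory consistent. The
resulting phase (\ref{eq:main}) has no corrections in velocity or
temperature below the threshold (\ref{eq:cond}). In all other models
the induced Berry curvature couples different sites, and spins $S+x/2$
are only an approximation.

Our statements concern finite lattices, $J_H=\infty$, and the action of
a given spin trajectory. If the half-filled band becomes gapless as
$N\to\infty$, the velocities allowed by (\ref{eq:vel}) shrink with the
system size. We have not estimated the contribution to the path
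integral of trajectories which violate (\ref{eq:cond}).

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Electron levels for complex core spins}
\label{app:complex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Complex and hyperbolic configurations}

Let $X$ be the set of complex configurations $\vec n_j\in\mathbb C^3$
with $\vec n_j\cdot\vec n_j=1$. It is a smooth connected affine
variety. The matrix $\Pi_j=\frac12(1+\vec n_j\cdot\vec\sigma)$ is an
idempotent of rank one. Write it as $z_jw_j$, with a column $z_j$ and a
row $w_j$ obeying $w_jz_j=1$, and put $H_{ij}=h_{ij}w_iz_j$.

A different choice of $z_j,w_j$ conjugates $H$ by a diagonal matrix.
This affects neither its eigenvalues nor the diagonal elements of
functions of $H$. A closed walk $j_1,\dots,j_p$ contributes to these
through
\begin{equation}
  h_{j_1j_2}\cdots h_{j_pj_1}\tr(\Pi_{j_1}\cdots\Pi_{j_p}).
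  \label{eq:walk}
\end{equation}
In particular $D(E)=\det(E-H)$ is a polynomial on $X$ of degree at most
one in each $\vec n_j$.

Let $X^\circ$ be the part of $X$ where the number of distinct
eigenvalues is maximal. It is the complement of a proper algebraic
subset, hence connected. On $X^\circ$ the distinct eigenvalues are
locally holomorphic functions $\varepsilon$, which we call {\it
levels}. They have holomorphic spectral projectors $P_\varepsilon$ and
can be continued along any path. The {\it spin of a level} is
\begin{equation}
  \vec m_\varepsilon=\sum_j(P_\varepsilon)_{jj}\,\vec n_j .
\end{equation}

We will use a standard fact. Take a polynomial in the levels and form a
symmetric polynomial of all its branches. The result is a rational
function on $X$, and it is integral over the ring of polynomials
because $D$ is monic. Since $X$ is smooth, it is itself a polynomial on
$X$.

Besides the physical configurations, $X$ contains the set $Y$ of
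hyperbolic ones,
\begin{equation}
  z_j=(\cosh\alpha_j,\,e^{i\phi_j}\sinh\alpha_j)^t,\qquad
  w_j=z_j^\dagger\sigma^z,
\end{equation}
with real $\alpha_j,\phi_j$. For these
\[
  \vec n_j=(i\sin\phi_j\sinh2\alpha_j,\,-i\cos\phi_j\sinh2\alpha_j,\,
  \cosh2\alpha_j).
\]
On $Y$ the matrix $H_{ij}=h_{ij}z_i^\dagger\sigma^zz_j$ is Hermitian,
so $0\le(P_\varepsilon)_{jj}\le1$. Both $Y$ and $(S^2)^N$ are real
forms of $X$. A holomorphic identity which holds on an open piece of
either one therefore holds in a complex neighborhood. It follows also
that $X^\circ$ meets each of them in a dense open set.

\subsection{Continuation of levels}

Call a level {\it flat} if it is constant and {\it dispersive}
otherwise.

{\it Lemma 1. Any two dispersive levels are analytic continuations of
each other.}

Divide the levels into orbits under continuation. Each orbit gives a
monic factor of $D(E)$ whose coefficients are polynomials on $X$.
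Degrees in $\vec n_j$ add under multiplication, because the cone
$\vec n_j\cdot\vec n_j=0$ is irreducible. Hence each $\vec n_j$ enters
at most one factor.

The sum of the squared roots of a factor depends only on the spins
entering that factor. So
\[
  \tr H^2=\sum_jV_j^2+\sum_{\langle ij\rangle}|h_{ij}|^2
  (1+\vec n_i\cdot\vec n_j)
\]
is a sum of functions of disjoint groups of spins. The two ends of a
bond must then lie in the same group. As the lattice is connected, all
spins enter one factor. The other factors are independent of the spins
and their roots are flat. This proves the lemma.

\subsection{Sending one spin to infinity}

A {\it ray at the site $i$} is a curve in $Y$ on which
$\alpha_i\to\infty$, while $\phi_i$ and all other spins are fixed. Put
$s=e^{-2\alpha_i}$. Then $\vec n_i$ is a Laurent polynomial in $s$ with
a simple pole at $s=0$. We call the ray {\it generic} if it meets
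$X^\circ$. In that case its continuation lies in $X^\circ$ for all
small complex $s\ne0$. Generic rays are dense among all rays.

{\it Lemma 2. A polynomial on $X$ which is bounded on every generic ray
is constant.}

Suppose that its degree in $\vec n_i$ is $d\ge1$. Up to a factor
$2^{-d}$, the coefficient of $s^{-d}$ on a ray is its top degree part
evaluated at the null vector $(i\sin\phi_i,-i\cos\phi_i,1)$ and at the
fixed values of the other spins. These points are Zariski dense in the
product of the projective null cone with the other quadrics. The
coefficient is thus nonzero on an open set of rays, which is a
contradiction.

{\it Lemma 3. On a generic ray at $i$ two simple levels
$\varepsilon_\pm$ tend to $\pm\infty$, and
$(P_{\varepsilon_\pm})_{ii}\to1/2$. All other levels, and their spins,
stay bounded. A small loop around $s=0$ exchanges $\varepsilon_+$ with
$\varepsilon_-$ and returns every other level to itself.}

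Let $H'$ be $H$ with the site $i$ removed. It is Hermitian and
independent of $s$. The off-diagonal part of the $i$-th column of $H$
is $s^{-1/2}y$, where $y=y_0+sy_1$ and
\[
  (y_0)_j=\tfrac12h_{ji}
  \big(\cosh\alpha_j-e^{i(\phi_i-\phi_j)}\sinh\alpha_j\big).
\]
Since $i$ has a neighbor, $y_0\ne0$. For $s>0$,
\begin{equation}
  \frac{sD(E)}{\det(E-H')}=s(E-V_i)-y^\dagger(E-H')^{-1}y .
  \label{eq:schur}
\end{equation}
Both sides are polynomial in $s$, so this holds for $s<0$ too.

At $s=0$ the polynomial $sD(E)$ has degree $N-2$ and leading
coefficient $-|y_0|^2$. Thus $N-2$ roots stay bounded as $s\to0$. The
other two are $\varepsilon_\pm\sim\pm|y_0|s^{-1/2}$, and the loop
exchanges them.

Let $s$ be real and let $E$ be a nonreal root. The imaginary part of
(\ref{eq:schur}) gives
\[
  |s|=|(E-H')^{-1}y|^2\ge|y|^2/\|E-H'\|^2 .
\]
This is impossible for bounded $E$ and small $s$. The bounded roots are
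therefore real for small $s$ of {\it both} signs.

We now use Rellich's argument \cite{Kato}. If the Puiseux series of a
bounded root had a first fractional term $\kappa s^\lambda$, the
preceding terms would be real. The numbers $\kappa e^{i\pi k\lambda}$
would then be real for all integers $k$, which forces $\lambda$ to be
an integer. So the bounded roots are single valued near $s=0$.

Finally let $s>0$. A normalized eigenvector $(u_i,u')$ obeys
$(\varepsilon-H')u'=s^{-1/2}y\,u_i$. For bounded $\varepsilon$ this
gives $|u_i|^2=O(s)$. Since $|\vec n_i|=O(1/s)$ and the other spins are
fixed, $\vec m_\varepsilon$ is bounded. For $\varepsilon_\pm$ it gives
$|u'|/|u_i|\to1$, so that $|u_i|^2\to1/2$. This completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof that (c) implies (d)}
\label{app:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

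Choose a point of ${\cal O}\cap X^\circ$ and let $I$ be the set of
occupied levels there. Their total multiplicity is $M$. Statement (c)
says that
\begin{equation}
  \sum_{\varepsilon\in I}\vec m_\varepsilon=\sum_jr_j\vec n_j .
  \label{eq:star}
\end{equation}
This identity holds in a complex neighborhood of the point. It
therefore holds for every continuation of $I$ to any point of
$X^\circ$. We write $P_I$ for the corresponding projector, which has
trace $M$.

\subsection{The fraction is one half}

Continue $I$, along any path, to a generic ray at a site $i$. Compare
the coefficients of $1/s$ in (\ref{eq:star}). By Lemma 3, the number of
escaping levels contained in the continued set is $2r_i$. So $r_i$ is
$0$, $1/2$ or $1$.

Suppose that $r_i=1$. Then every continuation of $I$ to this ray
contains $\varepsilon_+$. By Lemma 1 any dispersive level can be
continued to $\varepsilon_+$, so $I$ contains all dispersive levels.
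Escaping levels are dispersive, and hence $r_j=1$ for all $j$. At a
point of $Y\cap X^\circ$, Eq.~(\ref{eq:star}) then gives
\[
  \sum_j[1-(P_I)_{jj}]\,n_j^z=0 .
\]
As $n_j^z\ge1$ and $(P_I)_{jj}\le1$, this forces $M=N$, which we have
excluded.

In the same way, $r_i=0$ would mean that $I$ contains no dispersive
level. All $r_j$ would vanish, and (\ref{eq:star}) would give $M=0$.

Thus $r_j=1/2$ for all $j$. Letting all $\vec n_j$ tend to $(0,0,1)$
within $Y\cap X^\circ$, we obtain $M=N/2$ from the $z$ component of
(\ref{eq:star}).

\subsection{Pairing of levels}

On any generic ray, a continuation of $I$ contains exactly one of
$\varepsilon_\pm$. After one more loop around $s=0$ it contains the
other, and its remaining members are unchanged. Subtracting the two
versions of (\ref{eq:star}) gives
\begin{equation}
  \vec m_{\varepsilon_+}=\vec m_{\varepsilon_-}
  \label{eq:pair}
\end{equation}
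as an identity between holomorphic functions near a point of $X^\circ$.

Continue the pair $\varepsilon_\pm$ to any generic ray at any site. The
result is two distinct levels with equal spins. By Lemma 3 the spin of
a level is unbounded exactly when the level escapes. So either both
levels are bounded or they are the two escaping ones. In the second
case their sum is still bounded, because $\tr H$ is constant.

All branches of $\varepsilon_++\varepsilon_-$ are thus bounded on all
generic rays. By Lemma 2 their elementary symmetric functions are
constant, and so
\begin{equation}
  \varepsilon_++\varepsilon_-=2\mu
  \label{eq:mu}
\end{equation}
with a constant $\mu$. By Lemma 1 the whole set of dispersive levels is
symmetric about $\mu$. Hence $\mu$ is their mean, and it does not
depend on the ray from which we started. We shift all $V_j$ so that
$\mu=0$.

\subsection{Absence of odd cycles}

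For odd $p$ consider
\begin{equation}
  \vec K_p=\sum_j(H^p)_{jj}\,\vec n_j ,
\end{equation}
which is a polynomial on $X$ by (\ref{eq:walk}). On a generic ray
$\vec K_p=\sum_\varepsilon\varepsilon^p\vec m_\varepsilon$. The two
escaping levels cancel by (\ref{eq:pair}) and (\ref{eq:mu}), and the
other terms are bounded. By Lemma 2, $\vec K_p$ is constant. It
transforms as a vector under a common rotation of the spins, so
\begin{equation}
  \vec K_p=0\quad\mbox{for all odd }p .
  \label{eq:K}
\end{equation}
For $p=1$ this says $\sum_jV_j\vec n_j=0$. All $V_j$ vanish, which
means that the original potential was uniform.

Suppose that the lattice has an odd cycle, and let $p\ge3$ be the
length of the shortest one. Every closed walk of length $p$ is then a
cycle. It has no chords, so it is determined up to orientation and
starting point by its set of sites. For physical spins
\[
  \vec K_p=\sum_Cf_C\sum_{j\in C}\vec n_j,\qquad
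  f_C=2\,{\rm Re}\big[g_C\tr(\Pi_1\cdots\Pi_p)\big].
\]
Here the sum is over these cycles, $1,\dots,p$ label the sites of $C$,
and $g_C=h_{12}\cdots h_{p1}\ne0$.

We expand each $\Pi_l=\frac12(1+\hat n_l)$, where
$\hat n=\vec n\cdot\vec\sigma$. The trace of an even number of factors
$\hat n_l$ is real and that of an odd number is imaginary. We fix $C$
and extract two components of (\ref{eq:K}).

First take the part which is odd in each of
$\vec n_1,\dots,\vec n_p$. Every other cycle misses a site of $C$ and
drops out. What remains is
\[
  2^{1-p}\,{\rm Re}\,g_C\sum_{j\in C}\vec n_j
  \tr\prod_{l\in C,\;l\ne j}\hat n_l=0 .
\]
Setting all these spins equal gives ${\rm Re}\,g_C=0$.

Next take the part which is a spherical harmonic of degree two in
$\vec n_1$ and is odd in each of $\vec n_2,\dots,\vec n_p$. Only the
term $\vec n_1f_C$ contributes. It gives the degree two part of
$\vec n_1(\vec n_1\cdot\vec v)$, where
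\[
  \vec n_1\cdot\vec v=-2^{1-p}\,{\rm Im}\,g_C\;
  {\rm Im}\tr(\hat n_1\cdots\hat n_p).
\]
This part vanishes only if $\vec v=0$. For $\hat n_2=\sigma^y$ and
$\hat n_3=\dots=\hat n_p=\sigma^z$ the trace equals $2in_1^x$. Hence
${\rm Im}\,g_C=0$, which contradicts $g_C\ne0$.

The lattice is therefore bipartite, with $V_j=0$ and $M=N/2$. Its
spectrum is symmetric about zero, so the gap on ${\cal O}$ excludes
zero modes. This requires sublattices of equal size, and (d) is proved.

\end{document}
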